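\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{parskip,amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\EX}{\mathbb{E}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\chis}{\chi_{\mathrm{s}}}
\newcommand{\chid}{\chi_{\mathrm{d}}}
\newcommand{\chif}{\chi_{\mathrm{f}}}

\title{\bf Strong Colouring of Hypergraphs with Linearly Many Colours}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Shrinking each edge of a hypergraph to a pair of its vertices gives a \emph{derived graph}. We show that if all derived graphs of a hypergraph of rank $r$ are $k$-colourable, then its vertices can be coloured with $O_k(r)$ colours so that no colour is repeated on an edge. This replaces the exponential bound $k^{r-1}$ by one of the correct order in $r$, answering a question of van den Heuvel.
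\end{abstract}

\section{Introduction}

A vertex-colouring of a hypergraph $H$ is \emph{strong} if no edge contains two vertices of the same colour. Such colourings arise in distance-two and cyclic colouring of graphs and in geometry~\cite{AH05,ACCLS09,AEH13,DE14}. The least number of colours required, $\chis(H)$, is at least the \emph{rank} of $H$, which is the size of its largest edge. A classical theorem of Berge~\cite{Berge89} gives equality for balanced hypergraphs, and in particular for hypergraphs with no odd Berge cycle.

The last condition can be expressed through graphs. A \emph{derived graph} of $H$ is a graph on $V(H)$ formed by choosing one pair of vertices from each edge of size at least two. Let $\chid(H)$ be the largest chromatic number of a derived graph. Then $H$ has no odd Berge cycle exactly when $\chid(H)\leq 2$. If $H$ has rank $r$ and $\chid(H)=k$, then
\begin{equation}\label{eq:old}
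\max\{k,r\}\leq \chis(H)\leq k^{r-1}.
\end{equation}
A problem of van den Heuvel, recorded together with \eqref{eq:old} in the Mittag-Leffler collection~\cite[\S4.3.2]{IML}, asks for a better upper bound in terms of $k$ and $r$. We know of no earlier general improvement. Our main result is that the growth in $r$ is linear for every $k$.

\begin{theorem}\label{main}
For all integers $k\geq 2$ and $r\geq 1$, every hypergraph $H$ with rank at most $r$ and $\chid(H)\leq k$ satisfies
\[
\chis(H)\leq (5k^{k+1}\ln k)\, r.
\]
\end{theorem}

The following remarks put Theorem~\ref{main} in context.
\begin{itemize}
\item The order in $r$ cannot be improved. For all $k,r\geq 2$, some hypergraph satisfying the hypotheses needs $k\lfloor r/2\rfloor$ colours\footnote{Take $k$ disjoint sets of size $\lfloor r/2\rfloor$, and let the edges be the unions of two of these sets. Every two vertices lie in a common edge, so all vertices need different colours. A derived graph has at most $\binom{k}{2}$ edges, and so is $k$-colourable.}. We do not determine the best dependence on $k$; see Section~\ref{sec:open}.

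\item The closest earlier work is by Dvo\v{r}\'ak and Esperet~\cite{DE14}. Their results give $\chis(H)=O(r)$ when the vertex--edge incidence graph of $H$ has bounded star chromatic number. That hypothesis can fail even if $\chid(H)\leq 3$.\footnote{In the dual of $K_{r+1}$ every vertex is in two edges, so derived graphs have maximum degree at most two. The incidence graph is the $1$-subdivision of $K_{r+1}$, whose star chromatic number is unbounded~\cite{Wood05}.}

\item Any theorem that bounds the chromatic number of graphs now has a counterpart for strong colouring. For example, Gy\'arf\'as~\cite{Gyarfas92} proved that a graph with at most $j$ odd cycle lengths is $(2j+2)$-colourable. Hence a hypergraph of rank $r$ whose Berge cycles have at most $j$ odd lengths has a strong colouring with $O_j(r)$ colours.
\end{itemize}

We also prove two bounds that are polynomial in $k$. The \emph{shadow} $\partial H$ is the graph on $V(H)$ in which two vertices are adjacent if they lie in a common edge, so $\chis(H)=\chi(\partial H)$. By the example in the first remark, the next bound is optimal in both $k$ and $r$ apart from the logarithmic factor.

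\begin{theorem}\label{degree}
Let $k,\Delta\geq 2$. If $H$ has rank at most $r$, $\chid(H)\leq k$, and $\partial H$ has maximum degree at most $\Delta$, then $\chis(H)\leq 1000\,kr(\ln\Delta)^2$.
\end{theorem}

For the fractional chromatic number $\chif$, no condition on degrees is needed.

\begin{theorem}\label{fractional}
Let $k\geq 2$. If $H$ has rank at most $r$ and $\chid(H)\leq k$, then $\chif(\partial H)\leq 70\,k^5(\ln k)^2\,r$.
\end{theorem}

\subsection{Notation}

Hypergraphs are finite and may have repeated edges, which are always counted with multiplicity. Write $[k]=\{1,\dots,k\}$. For $U\subseteq V(H)$, the \emph{restriction} $H[U]$ has vertex-set $U$ and an edge $e\cap U$ for each edge $e$ of $H$ that meets $U$. Thus $\partial(H[U])=(\partial H)[U]$. We often use the following fact, which is immediate from the definition: $\chid$ does not increase when we pass to a restriction, delete edges, or replace edges by subsets of themselves.

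A vertex-colouring is \emph{$s$-frugal} if every edge has at most $s$ vertices of each colour. Equivalently, the restriction to each colour class has rank at most $s$.

The \emph{fractional chromatic number} $\chif(G)$ of a graph $G$ is the least $t$ for which some random independent set contains each vertex with probability at least $1/t$. If $V_1,\dots,V_q$ partition $V(H)$, then giving each part its own palette shows that
\begin{equation}\label{eq:sum}
\chis(H)\leq\sum_i\chis(H[V_i])
\qquad\text{and}\qquad
\chif(\partial H)\leq\sum_i\chif(\partial H[V_i]).
\end{equation}

\subsection{Probabilistic Tools}

Besides Markov's inequality, we need two standard results. The second is used only for Theorem~\ref{degree}.

\begin{lemma}[Binomial median~\cite{KB80}]\label{median}
If $X\sim\operatorname{Bin}(t,p)$ and $tp$ is an integer, then $\prob(X\geq tp)\geq 1/2$.
\end{lemma}

\begin{lemma}[Lov\'asz local lemma~\cite{EL75,AS16}]\label{LLL}
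Consider finitely many events, each determined by a specified subset of a family of independent random variables. Write $A\sim B$ if $A$ and $B$ are distinct events whose subsets intersect. Each of the following conditions ensures that, with positive probability, none of the events occurs.
\begin{enumerate}
\item[(a)] For some $p$ and $d\geq 1$ with $4pd\leq 1$, every event $A$ has probability at most $p$ and satisfies $A\sim B$ for at most $d$ events $B$.
\item[(b)] There are $x_A\in[0,1)$ such that $\prob(A)\leq x_A\prod_{B\sim A}(1-x_B)$ for every event $A$.
\end{enumerate}
\end{lemma}

\section{Proofs}

It helps to begin with the upper bound in \eqref{eq:old}, both because we use it and to see where it is wasteful.

\begin{lemma}[\cite{IML}]\label{product}
If $H$ has rank at most $s\geq 1$ and $\chid(H)\leq k$, then $\chis(H)\leq k^{s-1}$.
\end{lemma}

\begin{proof}
This is clear for $s=1$. For $s\geq 2$, properly $k$-colour any derived graph. No edge of size $s$ is monochromatic, so this colouring is $(s-1)$-frugal. Apply induction to each colour class and use \eqref{eq:sum}.
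\end{proof}

Each step of this argument multiplies the number of colours by $k$ and may split just one vertex from an edge. A greedy colouring of $\partial H$ is no substitute, since $H$ could be a large complete bipartite graph, and then $\partial H$ has large minimum degree. We will see, however, that only edges with at most $k$ vertices can be this numerous. Greedy colouring can deal with the larger edges, leaving only $k-1$ of the expensive steps.

\subsection{First Steps}

We colour in two stages. The first stage allows each colour to appear up to $k$ times on an edge. The second recolours each class from a palette of its own. The main work is to show that the first stage needs only $O_k(r)$ colours.

\begin{lemma}\label{frugal}
Let $k\geq 2$ and $r\geq 1$. Every hypergraph $H$ with rank at most $r$ and $\chid(H)\leq k$ has a $k$-frugal colouring with at most $5k^2r\ln k$ colours.
\end{lemma}

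\begin{proof}[Proof of Theorem~\ref{main} assuming Lemma~\ref{frugal}]
Let $V_1,\dots,V_q$ be the colour classes given by Lemma~\ref{frugal}. Each $H[V_i]$ has rank at most $k$ and satisfies $\chid(H[V_i])\leq k$. So $\chis(H[V_i])\leq k^{k-1}$ by Lemma~\ref{product}. By \eqref{eq:sum},
\[
\chis(H)\leq qk^{k-1}\leq (5k^{k+1}\ln k)\,r. \qedhere
\]
\end{proof}

We prove Lemma~\ref{frugal} in Section~\ref{sec:frugal}. All three theorems rely on the \emph{random derived graph} of $H$, in which each edge of size at least two chooses one of its pairs uniformly and independently.

\begin{lemma}\label{avoid}
Let $H$ have rank at most $s\geq 2$, and let $F$ be its random derived graph. Let $P$ be a set of pairs of vertices, and let $p_e$ be the number of pairs of $P$ contained in the edge $e$. Then
\[
\prob\bigl(E(F)\cap P=\varnothing\bigr)\leq\exp\Bigl(-\sum_e p_e\Big/\binom{s}{2}\Bigr).
\]
If $P\subseteq E(\partial H)$, then this probability is at most $\exp(-|P|/\binom{s}{2})$.
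\end{lemma}

\begin{proof}
An edge $e$ of size at least two chooses a pair outside $P$ with probability $1-p_e/\binom{|e|}{2}\leq\exp(-p_e/\binom{s}{2})$, and the choices are independent. If $P\subseteq E(\partial H)$, then $\sum_e p_e\geq|P|$.
\end{proof}

\subsection{When edges are large: $|e|\geq k+1$}

Every $k$-colouring repeats a colour on an edge with more than $k$ vertices. Each such edge therefore has a fixed chance of ruling out any given colouring, and so there cannot be many of them.

\begin{lemma}\label{few}
Let $k\geq 2$. If $H$ has $n$ vertices and $\chid(H)\leq k$, then $H$ has at most $\binom{k+1}{2}\,n\ln k$ edges of size at least $k+1$.
\end{lemma}

\begin{proof}
Let $m$ be the number of these edges. Shrink each of them to exactly $k+1$ vertices and delete all other edges. Let $F$ be the random derived graph of the resulting hypergraph. Every outcome of $F$ is $k$-colourable.

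Fix $\phi\colon V(H)\to[k]$ and let $P$ be the set of pairs that are monochromatic under $\phi$. By the pigeonhole principle, each of the $m$ edges contains a pair of $P$. By Lemma~\ref{avoid}, $\phi$ is a proper colouring of $F$ with probability at most $\exp(-m/\binom{k+1}{2})$. Summing over all $\phi$ gives
\[
1\leq k^n\exp\Bigl(-m\Big/\binom{k+1}{2}\Bigr),
\]
which rearranges to the stated bound.
\end{proof}

The threshold $k+1$ cannot be lowered. The complete $k$-partite $k$-uniform hypergraph with equal parts has $(n/k)^k$ edges, and all its derived graphs are $k$-partite.

Used on its own, Lemma~\ref{few} would lead to a bound that is quadratic in $r$. To save a factor of $r$, we apply it to a random restriction. This is the sampling method of Clarkson and Shor~\cite{CS89}.

\begin{lemma}\label{tail}
Let $k\geq 2$, and let $H$ have $n$ vertices and satisfy $\chid(H)\leq k$. For each integer $t\geq k+1$, the number $N_t$ of edges of size at least $t$ satisfies
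\[
N_t\leq\frac{k(k+1)^2\,n\ln k}{t}.
\]
\end{lemma}

\begin{proof}
Form $U\subseteq V(H)$ by including each vertex independently with probability $p=(k+1)/t$. By Lemma~\ref{median}, an edge of size at least $t$ has at least $k+1$ vertices in $U$ with probability at least $1/2$. By Lemma~\ref{few} applied to $H[U]$, at most $\binom{k+1}{2}|U|\ln k$ edges have at least $k+1$ vertices in $U$. Taking expectations,
\[
\frac{N_t}{2}\leq\binom{k+1}{2}\,pn\ln k=\frac{k(k+1)^2\,n\ln k}{2t}. \qedhere
\]
\end{proof}

\subsection{Proof of Lemma~\ref{frugal}}\label{sec:frugal}

An edge $e$ can forbid at most $\lfloor(|e|-1)/k\rfloor$ colours at the last of its vertices to be coloured. In particular, edges of size at most $k$ forbid nothing. Lemma~\ref{tail} supplies a vertex at which few colours are forbidden in total.

\begin{proof}[Proof of Lemma~\ref{frugal}]
Let $q=\lfloor 4.5\,k^2r\ln k\rfloor+1$. Since $\frac12k^2r\ln k\geq 1$, we have $q\leq 5k^2r\ln k$. We show by induction on $n=|V(H)|$ that $H$ has a $k$-frugal $q$-colouring. If $n=0$ or $r\leq k$, there is nothing to prove, so assume that $n\geq 1$ and $r\geq k+1$.

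Define $N_t$ as in Lemma~\ref{tail} and put $M=k(k+1)^2n\ln k$, so that $N_t\leq M/t$ for $t\geq k+1$. Since $t(t-1)-(t-1)(t-2)=2(t-1)$,
\begin{align*}
\sum_{e\,:\,|e|\geq k+1}|e|(|e|-1)
&=k(k+1)N_{k+1}+\sum_{t=k+2}^{r}2(t-1)N_t\\
&\leq kM+2(r-k-1)M\;\leq\;2rM.
\end{align*}
For a vertex $v$, let
\[
\ell(v)=\sum_{e\ni v}\Bigl\lfloor\frac{|e|-1}{k}\Bigr\rfloor .
\]
Only edges of size at least $k+1$ contribute, so
\[
\sum_v\ell(v)\leq\frac1k\sum_{e\,:\,|e|\geq k+1}|e|(|e|-1)\leq 2(k+1)^2rn\ln k\leq 4.5\,k^2rn\ln k.
\]
Hence some vertex $v$ has $\ell(v)<q$.

The restriction of $H$ to $V(H)\setminus\{v\}$ satisfies the hypotheses of the lemma, so by induction it has a $k$-frugal $q$-colouring. Call a colour \emph{forbidden} if it appears $k$ times on $e\setminus\{v\}$ for some edge $e$ containing $v$. Each such edge accounts for at most $\lfloor(|e|-1)/k\rfloor$ forbidden colours, so there are at most $\ell(v)<q$ in all. Giving $v$ any other colour produces a $k$-frugal $q$-colouring of $H$.
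\end{proof}

This completes the proof of Theorem~\ref{main}.

\subsection{When the rank is small}

For Theorems~\ref{degree} and~\ref{fractional} we replace Lemma~\ref{product} by two bounds that are polynomial in $k$ and the rank. Both use the fact that a set which is independent in the random derived graph is unlikely to span many edges of the shadow. Alon, Krivelevich and Sudakov~\cite{AKS97} used this idea for the chromatic number of a random subgraph, and Mohar and Wu~\cite{MW20} used it for the fractional chromatic number.

\begin{lemma}\label{smalldegree}
Let $k,s,\Delta\geq 2$. If $H$ has rank at most $s$, $\chid(H)\leq k$, and $\partial H$ has maximum degree at most $\Delta$, then $\chis(H)\leq 7ks^2\ln\Delta$.
\end{lemma}

\begin{proof}
Let $G=\partial H$ and $D=7\binom{s}{2}\ln\Delta$. Call a non-empty set $W\subseteq V(H)$ \emph{dense} if $G[W]$ is connected and has at least $D|W|$ edges. Let $F$ be the random derived graph. For each dense set $W$, let $A_W$ be the event that $W$ is independent in $F$. By Lemma~\ref{avoid}, $\prob(A_W)\leq\Delta^{-7|W|}$.

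The event $A_W$ is determined by the choices made by the edges of $H$ that meet $W$. So if $A_{W'}\sim A_W$, then $W'$ meets the closed neighbourhood of $W$ in $G$, which has at most $(\Delta+1)|W|$ vertices. A given vertex lies in at most $\Delta^{2j}$ connected sets of size $j$, because each such set is the vertex-set of a walk of length $2(j-1)$ starting at that vertex. Put $x_W=(4\Delta^3)^{-|W|}$. Then
\[
\sum_{W'\,:\,A_{W'}\sim A_W}x_{W'}\leq(\Delta+1)|W|\sum_{j\geq 1}(4\Delta)^{-j}=\frac{\Delta+1}{4\Delta-1}\,|W|\leq\frac{|W|}{2}.
\]
We have $1-x\geq\exp(-2x)$ for $0\leq x\leq 1/2$, and $\Delta^4\geq 16>4\mathrm{e}$. Therefore
\[
x_W\prod_{W'\,:\,A_{W'}\sim A_W}(1-x_{W'})\geq(4\mathrm{e}\Delta^3)^{-|W|}\geq\Delta^{-7|W|}\geq\prob(A_W).
\]
By Lemma~\ref{LLL}(b), there is a derived graph $F$ in which no dense set is independent.

Partition $V(H)$ into $k$ sets that are independent in this $F$, and let $I$ be one of them. If a non-empty induced subgraph of $G[I]$ had minimum degree at least $2D$, then the vertex-set of any of its components would be a dense subset of $I$, which is impossible. So $G[I]$ can be coloured greedily with at most $2D+1\leq 7s^2\ln\Delta$ colours. The result follows from \eqref{eq:sum}.
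\end{proof}

\begin{lemma}\label{smallfractional}
Let $k,s\geq 2$. If $H$ has rank at most $s$ and $\chid(H)\leq k$, then $\chif(\partial H)\leq 14ks^2\ln k$.
\end{lemma}

\begin{proof}
Let $G=\partial H$ and $b=\binom{s}{2}$. Fix a proper $k$-colouring of each derived graph, and let $\sigma$ be the colouring assigned to the random derived graph. For non-empty $U\subseteq V(H)$, let $X_U$ be the number of edges of $G[U]$ that are monochromatic under $\sigma$.

If $\phi\colon U\to[k]$ has at least $x$ monochromatic edges in $G[U]$, then Lemma~\ref{avoid} gives $\prob(\sigma|_U=\phi)\leq\exp(-x/b)$. Hence $\prob(X_U\geq x)\leq k^{|U|}\exp(-x/b)$ for all $x\geq 0$, and
\[
\EX(X_U)\leq\int_0^\infty\min\bigl\{1,\,k^{|U|}\exp(-x/b)\bigr\}\,dx=b(|U|\ln k+1)\leq 3b|U|\ln k.
\]
Put $\lambda=3s^2\ln k$, so that $2\EX(X_U)\leq\lambda|U|$. Thus every non-empty $U$ contains a vertex $v$ whose expected number of neighbours in $G[U]$ with colour $\sigma(v)$ is at most $\lambda$. Repeatedly remove such a vertex and list the vertices in the reverse order of removal. This ordering does not depend on $\sigma$, and each vertex has in expectation at most $\lambda$ earlier neighbours of its own colour.

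Call a vertex \emph{good} if it has at most $2\lambda$ earlier neighbours of its own colour. By Markov's inequality, each vertex is good with probability at least $1/2$. Let $t=\lfloor 2\lambda\rfloor+1\leq 7s^2\ln k$. The good vertices in each colour class of $\sigma$ can be greedily split into $t$ independent sets of $G$, some possibly empty. Choose one of the resulting $kt$ sets uniformly at random. It contains each vertex with probability at least $1/(2kt)$, so $\chif(G)\leq 2kt\leq 14ks^2\ln k$.
\end{proof}

\subsection{Proofs of Theorems~\ref{degree} and~\ref{fractional}}

In each case we take a frugal colouring and apply one of the last two lemmas to its colour classes.

\begin{proof}[Proof of Theorem~\ref{degree}]
Delete edges of $H$ one at a time for as long as this leaves $\partial H$ unchanged. Every remaining edge contains a pair that lies in no other edge. If the edge contains a vertex $v$, then this pair lies in the closed neighbourhood of $v$ in $\partial H$. So each vertex is now in at most $\binom{\Delta+1}{2}\leq\Delta^2$ edges. We may assume that some edge remains and that $r$ is the rank, so $2\leq r\leq\Delta+1\leq 2\Delta$.

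Let $s=\lceil 12\ln\Delta\rceil$, and note that $9\leq s\leq 14\ln\Delta$. If $r\leq s$, then Lemma~\ref{smalldegree} gives $\chis(H)\leq 7kr^2\ln\Delta\leq 98kr(\ln\Delta)^2$.

Suppose that $r>s$, and let $q=\lceil 8r/s\rceil\leq 9r/s\leq r$. Give the vertices independent uniformly random colours from $[q]$. For each edge $e$, let $B_e$ be the event that some colour appears at least $s$ times on $e$. Then
\[
\prob(B_e)\leq q\binom{r}{s}q^{-s}\leq q\Bigl(\frac{\mathrm{e}r}{qs}\Bigr)^s\leq r\exp(-s)\leq r\Delta^{-12}.
\]
Each edge meets at most $r\Delta^2$ others, and $4\cdot r\Delta^{-12}\cdot r\Delta^2\leq 16\Delta^{-8}\leq 1$. By Lemma~\ref{LLL}(a), $H$ has an $s$-frugal $q$-colouring. Applying Lemma~\ref{smalldegree} to each class and using \eqref{eq:sum},
\[
\chis(H)\leq\frac{9r}{s}\cdot 7ks^2\ln\Delta=63krs\ln\Delta\leq 882\,kr(\ln\Delta)^2. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{fractional}]
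By Lemma~\ref{frugal}, $V(H)$ splits into at most $5k^2r\ln k$ sets whose restrictions have rank at most $k$. By Lemma~\ref{smallfractional} with $s=k$, the shadow of each restriction has fractional chromatic number at most $14k^3\ln k$. Now apply \eqref{eq:sum}.
\end{proof}

\section{Open problems}\label{sec:open}

Let $g(k,r)$ be the largest value of $\chis(H)$ over hypergraphs $H$ with rank at most $r$ and $\chid(H)\leq k$. Theorem~\ref{main} shows that $g(k,r)=\Theta_k(r)$, but leaves a wide gap in the dependence on $k$. By Lemma~\ref{frugal} and the example in the introduction, for $k,r\geq 2$,
\[
k\lfloor r/2\rfloor\leq g(k,r)\leq 5k^2r\ln k\cdot g(k,k).
\]
So, up to a factor polynomial in $k$, the remaining question concerns hypergraphs of rank at most $k$. Theorems~\ref{degree} and~\ref{fractional} restrict what a superpolynomial example could look like: its shadow would have very large maximum degree and small fractional chromatic number. We expect that there is no such example.

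\begin{conjecture}
There is an absolute constant $c$ such that $g(k,r)\leq k^c\,r$ for all $k\geq 2$ and $r\geq 1$.
\end{conjecture}

Even rank three is not understood. There the upper bound in \eqref{eq:old} is $k^2$, and we know no superlinear lower bound. Is $g(k,3)=O(k)$?

\end{document}
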